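\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\title[A short proof of infinite time aggregation]
{A short proof of the law of infinite time aggregation for the Patlak-Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghoul and Masmoudi found the profile and the speed with which certain solutions of the planar Patlak-Keller-Segel equation of mass $8\pi$ concentrate in infinite time. We give a short proof of their theorem, including the weighted estimate on the remainder. It applies to all data with a Gaussian moment, without smallness or symmetry. It uses no approximate solution, no modulation equations and no spectral analysis. The speed is obtained from the growth of $\int\sqrt u$ and from an identity for the fourth moment.
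\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Patlak-Keller-Segel model of chemotaxis \cite{P,KS},
\begin{equation}\label{PKS}
\left\{
\begin{array}{l}
\pd_t u=\Delta u-\nabla\cdot(u\nabla\phi_u),\\[2pt]
\phi_u=-\frac1{2\pi}\log|\cdot|\star u,\\[2pt]
u(0)=u_0\geq0,
\end{array}
\right.
\end{equation}
posed for $x\in\RR^2$ and $t>0$. The flow preserves the mass $M$ and the center of mass, and it decreases the free energy
$$\cF(u)=\int u\log u-\frac12\int u\phi_u.$$
The second moment varies at the constant rate $4M(1-\frac M{8\pi})$. When it is finite, three regimes occur.
\begin{itemize}
\item For $M<8\pi$ the solution is global and spreads in a self-similar way \cite{BDP}.
\item For $M>8\pi$ a singularity forms in finite time \cite{JL,BDP}.
\item For $M=8\pi$ the solution is global and tends to a Dirac mass \cite{BCM}.
\end{itemize}
We work in the last regime. There $\cF$ is invariant under dilations and translations, and its minimizers are the stationary solutions
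$$Q_{a,\xi}(x)=\frac1{a^2}Q\Big(\frac{x-\xi}a\Big),\qquad Q(y)=\frac8{(1+|y|^2)^2}.$$

Ghoul and Masmoudi \cite{GM} showed that data close to a concentrated, truncated copy of $Q$ aggregate with profile $Q$ at a scale of order $(\log t)^{-1/2}$. They linearize around corrected self-similar solutions of subcritical mass and close a bootstrap argument. The spectral gap they need comes from \cite{CD}, and for nonradial data it rests on numerics. D\'avila, del Pino, Dolbeault, Musso and Wei \cite{DDDMW} constructed such solutions by inner-outer gluing and proved their stability without symmetry. Recently Buseghin and Collot \cite{BC} treated all data with finite second moment. They determine the scale up to a factor $1+o(1)$, with errors $O(t^{-1+\epsilon})$ in $L^1\cap L^\infty$ and $O(t^{-1/2+\epsilon})$ for the center. Their proof combines soliton resolution, a multiscale linearized analysis, gluing and modulation.

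Our aim is to reach the theorem of \cite{GM} without studying the flow linearized around $Q$.

\begin{theorem}\label{theorem:main}
Let $u_0\geq0$ satisfy $u_0\log u_0\in L^1$, $\int u_0e^{\gamma|x|^2}dx<\infty$ for some $\gamma>0$, and
\begin{equation}\label{data}
\int u_0\,dx=8\pi,\qquad\int xu_0\,dx=0,\qquad I:=\int|x|^2u_0\,dx.
\end{equation}
Then the solution of \eqref{PKS} blows up in infinite time, and there is a positive $\lambda\in C^\infty(0,\infty)$ with the following properties.
\begin{itemize}
\item Profile: write
\begin{equation}\label{decomp}
u(x,t)=\frac1{\lambda(t)^2}\Big(Q\Big(\frac x{\lambda(t)}\Big)e^{-\frac{|x|^2}{2t}}+\tilde\varepsilon\Big(t,\frac x{\lambda(t)}\Big)\Big).
\end{equation}
For every $\theta\in(0,\frac12)$ there is $C>0$ such that, for $t$ large,
\begin{equation}\label{mainest}
\int\frac{|\tilde\varepsilon(t,y)|^2}{Q(y)}\,e^{\theta\lambda(t)^2|y|^2/t}\,dy\leq\frac C{t\log t}.
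\end{equation}
\item Speed: as $t\to\infty$,
\begin{equation}\label{mainlaw}
\lambda(t)=\frac{\sqrt{I/8\pi}}{\sqrt{\log t+\log\log t+O(1)}}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The data in \cite[Theorem 1.1]{GM} satisfy \eqref{data} and have the form
$$u_0=\frac1{\mu_0}\Big(Q\Big(\frac x{\sqrt{\mu_0}}\Big)e^{-\frac{|x|^2}2}+\tilde\varepsilon_0\Big(\frac x{\sqrt{\mu_0}}\Big)\Big),\qquad\int\frac{\tilde\varepsilon_0^2}Qe^{\frac{|y|^2}2}dy<A_0\mu_0,$$
with $\mu_0$ small. They belong to $L^2$ and have a Gaussian moment by the Cauchy-Schwarz inequality. So Theorem \ref{theorem:main} covers them for all values of $A_0$ and $\mu_0$, and the stability asserted in \cite{GM} follows.
\end{remark}

\begin{remark}\label{remark:constants}
Two constants in the arXiv statement of \cite[Theorem 1.1]{GM} need correcting. First, the factor $8\pi$ in \eqref{mainlaw} is missing there, as was noticed in \cite{BC}. Second, the weight is printed as $\exp(|y|^2/(2t\log(2t+1)))$, which amounts to $\theta=4\pi/I+o(1)$. This is covered by \eqref{mainest} when $I>8\pi$. It cannot be right when $I<8\pi$, because for $\theta>\frac12$ the integral is infinite at large times (Remark \ref{remark:sharp}). The weight actually used in the proof of \cite{GM} is at most $Q^{-1}\exp(\lambda^2|y|^2/(4t+2))$, so their estimate corresponds to $\theta=\frac14$.
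\end{remark}

\subsection{Strategy of the proof}

The quantity $S(t)=\int\sqrt u$ is nondecreasing, and its derivative $\cD$ is the deficit in a sharp Gagliardo-Nirenberg inequality of del Pino and Dolbeault \cite{DD}. Hence $u$ is close to some $Q_{a,\xi}$ whenever $S$ grows slowly. Put $L=\log(t\log t)$. The argument rests on two facts.
\begin{itemize}
\item At all large times, $S^2\leq\pi IL+C$. This is the Cauchy-Schwarz inequality together with a bound on the fourth moment.
\item At times when $S'$ is at most a constant multiple of $(\sqrt L)'$, the closeness to $Q_{a,\xi}$ gives $S^2\geq\pi IL-C$.
\end{itemize}
Between these two bounds $S$ has no room to grow fast for long, so times of slow growth occur in every interval $[t/C,t]$. At those times $\cF(u)-\cF(Q)\lesssim1/(t\log t)$, and monotonicity extends this to all large times. The conservation of the second moment then gives the speed. This takes Sections \ref{sec:mono} to \ref{sec:energy}. To obtain the precise norm in \eqref{mainest}, we prove pointwise bounds in Section \ref{sec:pointwise} and control the center in Section \ref{sec:center}. Section \ref{sec:proof} concludes.

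Several ideas are borrowed. Blanchet, Carlen and Carrillo \cite{BCC} discovered the role of $\cD$ in \eqref{PKS}, for data with infinite second moment. In that setting, Carlen and Figalli \cite{CF} introduced the scheme of finding a time at which $\cD$ is small and then propagating the information with $\cF$. Our two stability estimates are variants of results in \cite{CF} and \cite{C}. Pointwise bounds are deduced from $\varepsilon$-regularity in \cite{BC}, and the six dimensional heat operator behind Section \ref{sec:center} appears in \cite{DDDMW}. What we have not found in earlier work is the identity \eqref{M4id}, the two-sided bound on $S$, and the reflection argument for the center.

We quote four results, each stated where it is used: the Cauchy theory of \eqref{PKS}, the inequalities of Bianchi-Egnell and of Chang-Yang, and the interior estimate for linear parabolic equations.

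\subsection{Notations and Conventions}
\begin{itemize}
\item Integrals are over $\RR^2$ unless a domain is shown, and $\|\cdot\|_p$ is the $L^p$ norm.
\item Constants $C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, may depend on $u_0$ and on the fixed exponents $\beta,\theta$, but not on $x$ or $t$. In the Appendix they are absolute.
\item $M_k(t)=\int|x|^ku(x,t)\,dx$.
\item For $t\geq3$ we use the explicit functions
$$\ell(t)=\frac1{\sqrt{\log t}},\qquad\mu(t)=\frac{\ell^2}t=\frac1{t\log t},\qquad L(t)=\log\frac1\mu\approx\ell^{-2}.$$
\item For densities $u,v$ of mass $8\pi$ we set $d(u,v)=\|\sqrt u-\sqrt v\|_2$ and $H(u|v)=\int u\log\frac uv$. The Cauchy-Schwarz inequality and $\log s\geq2(1-s^{-1/2})$ give
\begin{equation}\label{distances}
\|u-v\|_1\leq2\sqrt{8\pi}\,d(u,v),\qquad d(u,v)^2\leq H(u|v).
\end{equation}
\end{itemize}

\section{Moments and monotonicity}\label{sec:mono}

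We use the following facts from \cite{BCM} and \cite[Sections 1 and 2]{EM}. For data of mass $8\pi$ with finite entropy and second moment, \eqref{PKS} has a unique free energy solution $u\in C([0,\infty);L^1)$. Its mass and second moment are constant and $\cF(u(t))$ is nonincreasing. It is smooth for $t>0$, and it is bounded on $\RR^2\times[t_1,t_2]$ whenever $0<t_1<t_2<\infty$.

It follows that $\nabla\phi_u$ is bounded on the same sets, and that $u>0$ for $t>0$ by the strong maximum principle. For smooth $\psi$ with bounded Hessian, symmetrization gives
\begin{equation}\label{weak}
\frac d{dt}\int u\psi=\int u\Delta\psi-\frac1{4\pi}\iint\frac{(\nabla\psi(x)-\nabla\psi(x'))\cdot(x-x')}{|x-x'|^2}u(x)u(x')\,dxdx'.
\end{equation}
In particular $\int xu=0$ for all $t$, and therefore
\begin{equation}\label{second}
\int|x-\xi|^2u=I+8\pi|\xi|^2\qquad\text{for all }\xi\in\RR^2.
\end{equation}

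\subsection{The higher moments}

\begin{lemma}\label{lemma:moments}
For every integer $k\geq2$,
\begin{equation}\label{M2k}
M_{2k}(t)\leq M_{2k}(0)+4k^2\int_0^tM_{2k-2}(s)\,ds.
\end{equation}
Moreover, with $x\wedge x'=x_1x_2'-x_2x_1'$,
\begin{equation}\label{M4id}
\frac{dM_4}{dt}=\frac2\pi\iint\frac{(x\wedge x')^2}{|x-x'|^2}u(x)u(x')\,dxdx'\leq\frac2\pi M_1^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_R$ be radial, with $\psi_R(0)=0$ and $\psi_R'(r)=2kr^{2k-1}/(1+(r/R)^{2k-2})$. It has bounded Hessian and is convex, so the double integral in \eqref{weak} is nonnegative. Also $\Delta\psi_R\leq4k^2|x|^{2k-2}$ and $\psi_R\uparrow|x|^{2k}$ as $R\to\infty$. This proves \eqref{M2k}.

By truncation and dominated convergence, \eqref{weak} holds for $\psi=|x|^4$. We have $\int u\Delta\psi=16I$ and
$$(|x|^2x-|x'|^2x')\cdot(x-x')=\big(|x|^2+x\cdot x'+|x'|^2\big)|x-x'|^2-2(x\wedge x')^2.$$
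The first term on the right contributes $-\frac1\pi\cdot16\pi I$ to \eqref{weak}, which cancels $16I$. This gives the identity. The inequality holds because $|x\wedge x'|\leq\min(|x|,|x'|)\,|x-x'|$.
\end{proof}

\subsection{The square root of the density}
Set
$$S(t)=\int\sqrt{u(x,t)}\,dx,\qquad\cD(u)=4\int|\nabla u^{1/4}|^2-\frac12\int u^{3/2},$$
and write $\cD(t)=\cD(u(t))$. The value $+\infty$ is allowed for $\cD$.

\begin{lemma}\label{lemma:S}
For $t\geq3$,
\begin{equation}\label{Supper}
S(t)^2\leq\pi IL+C\Big(1+\frac{L\,M_4(t)}t\Big).
\end{equation}
In particular $S^2\lesssim L$. Moreover $S$ is locally absolutely continuous on $[3,\infty)$, and $S'=\cD$.
\end{lemma}

\begin{proof}
Let $W=(\ell^2+|x|^2)(1+|x|^2/t)$. By the Cauchy-Schwarz inequality,
$$S^2\leq\int\frac{dx}W\int uW=\frac{\pi L}{1-\mu}\Big((1+\mu)I+8\pi\ell^2+\frac{M_4}t\Big).$$
This is \eqref{Supper}, and \eqref{M2k} gives $M_4\lesssim t$. Next, from \eqref{PKS} and $-\Delta\phi_u=u$,
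$$\pd_t\sqrt u=\Delta\sqrt u-\nabla\cdot(\sqrt u\,\nabla\phi_u)+4|\nabla u^{1/4}|^2-\tfrac12u^{3/2}.$$
Multiply by a radially decreasing cutoff $\chi(x/R)$, integrate over $\RR^2\times[t_1,t_2]$, and let $R\to\infty$. The first two terms on the right disappear, since $S$ and $\nabla\phi_u$ are bounded on $[t_1,t_2]$. The last two converge monotonically. Hence $S(t_2)-S(t_1)=\int_{t_1}^{t_2}\cD$.
\end{proof}

\subsection{Two stability estimates}
The next two propositions do not involve the flow. They are proved in the Appendix. In both, $u$ is any smooth, positive, bounded function with mass $8\pi$ and finite fourth moment, and the constants are absolute.

\begin{proposition}\label{proposition:GN}
We have $\cD(u)\geq0$. There is $\epsilon_0>0$ such that, if $\cD(u)\leq\epsilon_0\int u^{3/2}$, then for some $\xi\in\RR^2$ and $0<a\leq C/\int u^{3/2}$,
\begin{align}
d(u,Q_{a,\xi})^2&\leq Ca\,\cD(u),\label{GN1}\\
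H(u|Q_{a,\xi})&\leq Ca\,\cD(u)+C\,\cD(u)^{4/3}\Big(\int(a^2+|x-\xi|^2)^2u\Big)^{1/3}.\label{GN2}
\end{align}
\end{proposition}

\begin{proposition}\label{proposition:HLS}
For every $(a,\xi)$ we have $\cF(u)-\cF(Q)\leq H(u|Q_{a,\xi})$. For some $(a,\xi)$ we have $H(u|Q_{a,\xi})\leq C\big(\cF(u)-\cF(Q)\big)$.
\end{proposition}

At least half of the mass of our solution lies in the disc $|x|^2\leq I/4\pi$, so $\int u(t)^{3/2}\gtrsim1$ by H\"older's inequality. Thus Proposition \ref{proposition:GN} applies to $u(t)$ as soon as $\cD(t)$ is small, and it gives $a\lesssim1$.

\section{Derivation of the law of the scale}\label{sec:law}

In this section we find what the conservation laws impose on a stationary solution close to $u(t)$. We will use
\begin{equation}\label{explicit}
\begin{split}
\int_{B(\xi,R)}|x-\xi|^2Q_{a,\xi}&=8\pi a^2\Big(\log\Big(1+\frac{R^2}{a^2}\Big)-\frac{R^2}{a^2+R^2}\Big),\\
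\int_{B(\xi,R)}\sqrt{Q_{a,\xi}}&=\sqrt8\,\pi a\log\Big(1+\frac{R^2}{a^2}\Big).
\end{split}
\end{equation}

\begin{lemma}\label{lemma:rough}
If $d(u(t),Q_{a,\xi})\leq h$ and $h>0$ is small enough, then
$$a+|\xi|+M_1(t)\lesssim|\log h|^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $g=\sqrt u-\sqrt{Q_{a,\xi}}$, so that $u\leq Q_{a,\xi}+2g\sqrt u$. Using $\int xu=0$ and \eqref{second},
$$8\pi|\xi|\leq\int|x-\xi|u\leq4\pi^2a+2h\,(I+8\pi|\xi|^2)^{1/2}.$$
For small $h$ this gives $|\xi|+M_1\lesssim a+h$. Now apply the triangle inequality in $L^2(B(\xi,a/h))$ to $|x-\xi|\sqrt{Q_{a,\xi}}=|x-\xi|(\sqrt u-g)$. By \eqref{explicit},
$$a|\log h|^{1/2}\lesssim(I+8\pi|\xi|^2)^{1/2}+a\lesssim1+a.$$
For small $h$ the last term is absorbed on the left.
\end{proof}

\begin{proposition}\label{proposition:M4}
For $t\geq3$,
\begin{equation}\label{M4}
M_4(t)\lesssim t\ell^2\qquad\text{and}\qquad S(t)^2\leq\pi IL+C.
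\end{equation}
\end{proposition}

\begin{proof}
Let $t$ be large. If $\cD(t)\leq t^{-1/2}$, then \eqref{GN1} and Lemma \ref{lemma:rough} with $h=Ct^{-1/4}$ give $M_1^2\lesssim\ell^2$. Otherwise $M_1^2\leq8\pi I\leq8\pi I\sqrt t\,\cD(t)$. In both cases \eqref{M4id} yields $M_4'\lesssim\ell^2+\sqrt t\,\cD$. Since $\cD=S'\geq0$ and $S\lesssim\sqrt L$,
$$M_4(t)\lesssim1+\int_3^t\frac{ds}{\log s}+\sqrt t\,S(t)\lesssim\frac t{\log t}.$$
The bound on $S$ now follows from \eqref{Supper}.
\end{proof}

\begin{lemma}\label{lemma:law}
Fix $A>0$. If $t$ is large and $d(u(t),Q_{a,\xi})^2\leq A\mu$, then
\begin{equation}\label{law}
|\xi|\lesssim\ell,\qquad8\pi a^2L=I+O(\ell^2),\qquad S(t)^2\geq\pi IL-C.
\end{equation}
The constants and the threshold for $t$ depend only on $A$ and $u_0$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:rough} gives $a+|\xi|\lesssim\ell$. Let $B=B(\xi,\sqrt t)$. By \eqref{second} and \eqref{M4},
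$$\int_B|x-\xi|^2u=I+8\pi|\xi|^2+O\Big(\frac{M_4+|\xi|^4}t\Big)=I+O(\ell^2).$$
With $g$ as above, $u-Q_{a,\xi}=g^2+2g\sqrt{Q_{a,\xi}}$ and $\int_B|g|\leq\sqrt{\pi tA\mu}\lesssim\ell$. Since $|x-\xi|^2\sqrt{Q_{a,\xi}}\leq\sqrt8\,a$,
$$\int_B|x-\xi|^2|u-Q_{a,\xi}|\leq tA\mu+2\sqrt8\,a\int_B|g|\lesssim\ell^2.$$
Comparing with \eqref{explicit}, we find
$$8\pi a^2\log(1+t/a^2)=I+O(\ell^2).$$
As $a\lesssim\ell$, we have $a^2\log(1/a^2)=o(1)$, so $8\pi a^2\log t=I+o(1)$. Hence $a\approx\ell$ and $\log(1+t/a^2)=L+O(1)$, which gives the second claim. Finally,
$$S\geq\int_B\sqrt{Q_{a,\xi}}-\int_B|g|\geq\sqrt8\,\pi aL-C\ell,$$
and so $S^2\geq8\pi^2a^2L^2-C\geq\pi IL-C$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We now show that the hypothesis of Lemma \ref{lemma:law} can be met at every large time.

\begin{proposition}\label{proposition:energy}
For $t$ large, $\cF(u(t))-\cF(Q)\lesssim\mu(t)$.
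\end{proposition}

\begin{proof}
Consider
$$Z(t)=\sqrt L\,S-\sqrt{\pi I}\,L=\frac{S^2-\pi IL}{\sqrt{\pi I}+S/\sqrt L}.$$
By \eqref{M4}, $Z\leq C_0$ for some constant $C_0$. Since $0\leq L'\leq2/t$, we have
$$Z'\geq\sqrt L\,\cD-\frac{2\sqrt{\pi I}}t\qquad\text{almost everywhere.}$$
Call $t$ \emph{good} if $t\sqrt L\,\cD(t)\leq1+2\sqrt{\pi I}$. At almost every other time $Z'\geq1/t$. As $Z$ is bounded above, there are arbitrarily large good times.

\begin{itemize}
\item \emph{Estimates at a large good time.} Here $\cD\lesssim\ell/t$. Take $(a,\xi)$ from Proposition \ref{proposition:GN}. Since $a\lesssim1$, we have $d(u,Q_{a,\xi})^2\lesssim1/t$, and Lemma \ref{lemma:rough} gives $a+|\xi|\lesssim\ell$. Going back to \eqref{GN1}, we get $d(u,Q_{a,\xi})^2\lesssim\mu$. By Lemma \ref{lemma:law}, after increasing $C_0$,
\begin{equation}\label{good1}
Z(t)\geq-C_0.
\end{equation}
By Proposition \ref{proposition:HLS}, \eqref{GN2} and \eqref{M4},
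\begin{equation}\label{good2}
\cF(u(t))-\cF(Q)\lesssim\mu+(\ell/t)^{4/3}(t\ell^2)^{1/3}=2\mu.
\end{equation}

\item \emph{Good times are frequent.} Fix a good time $T$ such that \eqref{good1} and \eqref{good2} hold at all good times in $[T,\infty)$. Given $t\geq T$, let $t_1$ be the supremum of the good times in $[T,t]$. By continuity $Z(t_1)\geq-C_0$, and no time in $(t_1,t]$ is good. Hence
$$\log\frac t{t_1}\leq Z(t)-Z(t_1)\leq2C_0.$$
\end{itemize}
So there is a good time $t_2\in[T,t]$ with $t_2\geq\frac12e^{-2C_0}t$. Since $\cF(u(t))\leq\cF(u(t_2))$ and $\mu(t_2)\lesssim\mu(t)$, the proposition follows from \eqref{good2}.
\end{proof}

By Proposition \ref{proposition:HLS}, \eqref{distances} and Lemma \ref{lemma:law}, for each large $t$ we can now pick $a=a(t)$ and $\xi=\xi(t)$ such that
\begin{equation}\label{close}
d(u(t),Q_{a,\xi})^2\lesssim\mu,\qquad8\pi a^2L=I+O(\ell^2),\qquad|\xi|\lesssim\ell.
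\end{equation}
No regularity of $a$ or $\xi$ in $t$ will be needed. Note that $a\approx\ell$ and $Q_{a,\xi}\approx\ell^2(\ell+|x|)^{-4}$.

\section{Pointwise bounds}\label{sec:pointwise}

So far a finite fourth moment would have been enough. The Gaussian moment enters here.

\begin{lemma}\label{lemma:tail}
Let $0<\beta<\frac14$. For $t$ large, $\int_{|x|\geq\sqrt t/2}u\,e^{\beta|x|^2/t}\,dx\lesssim\mu$.
\end{lemma}

\begin{proof}
Let $\tau=t+t_0$ with $t_0=\max(e,\frac1{4\gamma})$, and set
$$m_k(t)=A\,4^kk!\,k(k-1)\,\frac{\tau^{k-1}}{\log\tau},\qquad k\geq2.$$
We have $M_{2k}(0)\leq k!\,\gamma^{-k}\int u_0e^{\gamma|x|^2}$. Using also \eqref{M4}, we can fix $A$ so that $M_{2k}(0)\leq m_k(0)$ for all $k\geq2$ and $M_4\leq m_2$ on $[0,\infty)$. Since $\log\tau\geq1$, for $k\geq3$ we have $m_k'\geq(k-2)m_k/\tau=4k^2m_{k-1}$. By \eqref{M2k} and induction, $M_{2k}\leq m_k$ for all $k\geq2$. Take $\beta<\beta'<\frac14$ and put $z=\beta'|x|^2/\tau$. Summing over $k$,
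$$\int u\,(e^z-1-z)\leq\frac A{\tau\log\tau}\sum_{k\geq2}(4\beta')^kk(k-1)\lesssim\mu.$$
For $t$ large and $|x|\geq\sqrt t/2$ we have $e^z-1-z\gtrsim e^z\geq e^{\beta|x|^2/t}$.
\end{proof}

To pass from integrals to pointwise bounds we use an $\varepsilon$-regularity lemma of a known type (see \cite{Su,BC}). A short proof is in the Appendix.

\begin{lemma}\label{lemma:epsreg}
There are absolute constants $\eta_0,C>0$ such that, if $0<r^2<t$ and
$$\eta:=\sup_{t-r^2\leq s\leq t}\int_{B(x,r)}u(s)\leq\eta_0,$$
then $u(x,t)+r|\nabla u(x,t)|\leq C\eta/r^2$.
\end{lemma}

\begin{proposition}\label{proposition:pointwise}
Let $0<\beta<\frac14$. For $t$ large and all $x\in\RR^2$,
\begin{equation}\label{pointwise}
u+(\ell+|x|)|\nabla u|\lesssim\frac{\ell^2}{(\ell+|x|)^4}\,e^{-\beta|x|^2/t}.
\end{equation}
Moreover, for $x\neq0$,
\begin{equation}\label{drift}
\Big|\nabla\phi_u+\frac{4x}{|x|^2}\Big|\lesssim\frac{\ell^{3/2}}{|x|^{5/2}}.
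\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa\in(0,\frac14)$ be a small constant and $s\in[t/2,t]$.

If $|x|\leq\sqrt t$, take $r=\kappa(\ell+|x|)$. From $u\leq2Q_{a,\xi}+2(\sqrt u-\sqrt{Q_{a,\xi}})^2$ and \eqref{close} at time $s$,
$$\int_{B(x,r)}u(s)\leq\frac{C\kappa^2\ell^2}{(\ell+|x|)^2}+C\mu,$$
with $C$ independent of $\kappa$. This is below $\eta_0$ for $\kappa$ small and $t$ large. Since $\mu\lesssim\ell^2(\ell+|x|)^{-2}$ in this region, Lemma \ref{lemma:epsreg} gives \eqref{pointwise}.

If $|x|\geq\sqrt t$, take $r=\kappa\sqrt t$ and $\beta<\beta'<\frac14$. Decrease $\kappa$ so that $\beta'':=(1-\kappa)^2\beta'>\beta$. Lemma \ref{lemma:tail} with exponent $\beta'$ gives $\int_{B(x,r)}u(s)\lesssim\mu e^{-\beta''|x|^2/t}$. By Lemma \ref{lemma:epsreg},
$$u+\sqrt t\,|\nabla u|\lesssim\ell^2t^{-2}e^{-\beta''|x|^2/t}.$$
This implies \eqref{pointwise}, because $e^{-(\beta''-\beta)|x|^2/t}$ absorbs the powers of $|x|/\sqrt t$.

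For \eqref{drift}, identify $\RR^2$ with $\mathbb C$ and integrate the identity
$$\frac1{x-x'}=\frac1x+\frac{x'}{x^2}+\frac{x'^2}{x^2(x-x')}$$
against $u(x')\,dx'$. The mass is $8\pi$, the center of mass is $0$, and $|x'|^2u(x')\lesssim\ell^{3/2}|x'|^{-3/2}$ by \eqref{pointwise}. Hence
$$\Big|\nabla\phi_u+\frac{4x}{|x|^2}\Big|\lesssim\frac{\ell^{3/2}}{|x|^2}\int\frac{dx'}{|x'|^{3/2}|x-x'|}=\frac{C\ell^{3/2}}{|x|^{5/2}},$$
as claimed.
\end{proof}

\section{Bound on the center $\xi$}\label{sec:center}

The profile in \eqref{decomp} is centered at the origin, so we need more than $|\xi|\lesssim\ell$. We compare $u$ with its reflection.

\begin{proposition}\label{proposition:center}
For $t$ large, $|\xi(t)|\lesssim\ell\sqrt\mu$.
\end{proposition}

\begin{proof}
The function $\check u(x,t)=u(-x,t)$ also solves \eqref{PKS}. Set
$$w=u-\check u,\qquad n(t)=\frac{\|w(t)\|_1}{\sqrt{\mu(t)}},\qquad n^*(t)=\sup_{[t/2,t]}n.$$
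Subtracting the two equations and using Kato's inequality gives, in the sense of distributions,
$$\pd_s|w|\leq\Delta|w|-\nabla\cdot(|w|\nabla\phi_u)+\check u|w|+|\nabla\check u||\nabla\phi_w|.$$
Fix a large $t$, and write $\ell,\mu,a,\xi$ for the values at time $t$. Let $K\geq1$ be a parameter. The constants below do not depend on $K$. For $s\in[t/2,t]$ define
$$\sigma^2=K^2\ell^2+t-s,\qquad\Phi(x,s)=\frac{|x|^4}{(\sigma^2+|x|^2)^{3/2}}.$$
We test the inequality with $\Phi$. A cutoff at infinity can be removed, because $\Phi\leq|x|$, $\nabla\Phi$ and $\nabla\phi_u$ are bounded, and $|w|$ has finite second moment. We get
\begin{align*}
\frac d{ds}\int|w|\Phi&\leq\underbrace{\int|w|\Big(\pd_s\Phi+\Delta\Phi-\frac{4x}{|x|^2}\cdot\nabla\Phi\Big)}_{J_1}
+\underbrace{\int|w|\Big(\Big|\nabla\phi_u+\frac{4x}{|x|^2}\Big||\nabla\Phi|+\check u\Phi\Big)}_{J_2}\\
&\quad+\underbrace{\int|\nabla\check u||\nabla\phi_w|\Phi}_{J_3}.
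\end{align*}

\begin{itemize}
\item \emph{Estimation of $J_1$.} With $r=|x|$, the expression in parentheses equals
$$r^4\Big(\pd_s+\pd_{rr}+\frac5r\pd_r\Big)(\sigma^2+r^2)^{-3/2}=\frac{r^4}{(\sigma^2+r^2)^{5/2}}\Big(\frac32-18+\frac{15r^2}{\sigma^2+r^2}\Big).$$
Hence $J_1\leq0$.

\item \emph{Estimation of $J_2$.} We have $\Phi\leq\sigma^{-5/2}|x|^{7/2}$ and $|\nabla\Phi|\lesssim\sigma^{-5/2}|x|^{5/2}$. By \eqref{pointwise} and \eqref{drift}, $J_2\lesssim\ell^{3/2}\sigma^{-5/2}\|w\|_1$.

\item \emph{Estimation of $J_3$.} By \eqref{pointwise} and Fubini's theorem,
$$J_3\lesssim\sigma^{-5/2}\|w\|_1\,\sup_{x'}\int\frac{\ell^2\,dx}{(\ell+|x|)^{3/2}|x-x'|}\lesssim\ell^{3/2}\sigma^{-5/2}\|w\|_1.$$
\end{itemize}

We integrate over $[t/2,t]$, using $\int_{t/2}^t\sigma^{-5/2}ds\leq4(K\ell)^{-1/2}$. At $s=t/2$, \eqref{M4} gives $\int|w|\Phi\lesssim t^{-3/2}M_4(t/2)\lesssim\ell\sqrt\mu$. At $s=t$, we have $\Phi\geq2^{-3/2}|x|$ for $|x|\geq K\ell$. Therefore
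\begin{equation}\label{oddtail}
\int_{|x|\geq K\ell}|x||w(t)|\lesssim\ell\sqrt\mu\,\big(1+K^{-1/2}n^*(t)\big).
\end{equation}

Now let $w_*=Q_{a,\xi}-Q_{a,-\xi}$. By \eqref{close} and \eqref{distances}, $\|w(t)-w_*\|_1\lesssim\sqrt\mu$. With $A_\pm=a^2+|x\pm\xi|^2$,
$$(x\cdot\xi)\,w_*=\frac{32a^2(A_++A_-)}{A_+^2A_-^2}\,(x\cdot\xi)^2.$$
This is nonnegative everywhere, and it is $\gtrsim\ell^{-4}(x\cdot\xi)^2$ for $|x|\leq\ell$. So its integral over $|x|\leq K\ell$ is $\gtrsim|\xi|^2$. Since $\int xw=0$, \eqref{oddtail} gives
\begin{equation}\label{xi}
|\xi|\lesssim\Big|\int_{|x|\leq K\ell}xw_*\Big|\lesssim K\ell\sqrt\mu+\int_{|x|\geq K\ell}|x||w(t)|\lesssim\ell\sqrt\mu\,\big(K+K^{-1/2}n^*(t)\big).
\end{equation}
On the other hand $\|w_*\|_1\lesssim|\xi|/\ell$. Hence there is $T$ such that
$$n(t)\leq CK+CK^{-1/2}n^*(t)\qquad\text{for }t\geq T.$$
Fix $K$ with $CK^{-1/2}\leq\frac12$. As $n$ is locally bounded, taking the supremum over $[T,T']$ gives $\sup_{[T,T']}n\leq2CK+n^*(T)$ for every $T'>T$. So $n$ is bounded, and \eqref{xi} completes the proof.
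\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Define $\lambda(t)$ as the radius of the disc that carries half of the mass:
$$\int_{|x|<\lambda(t)}u(x,t)\,dx=4\pi.$$
Since $u$ is smooth and positive, $\lambda\in C^\infty(0,\infty)$ by the implicit function theorem.

Write $Q_a=Q_{a,0}$. The functions $\nabla\sqrt Q$ and $\sqrt Q+y\cdot\nabla\sqrt Q$ are in $L^2$, so
$$d(Q_{a,\xi},Q_a)\lesssim|\xi|/a,\qquad d(Q_a,Q_\lambda)\lesssim|\log(\lambda/a)|.$$
By \eqref{close} and Proposition \ref{proposition:center}, $d(u,Q_a)\lesssim\sqrt\mu$. The mass of $Q_a$ in the disc $|x|<\lambda$ is $8\pi\lambda^2/(a^2+\lambda^2)$, and by \eqref{distances} it equals $4\pi+O(\sqrt\mu)$. Hence $\lambda/a=1+O(\sqrt\mu)$, and
\begin{equation}\label{final}
d(u,Q_\lambda)^2\lesssim\mu,\qquad8\pi\lambda^2L=I+O(\ell^2).
\end{equation}
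The second relation says that $I/(8\pi\lambda^2)=L+O(1)$, which is \eqref{mainlaw}. Also $\|u(t)\|_\infty\geq4/\lambda^2\to\infty$.

In the variable $x=\lambda y$, the left side of \eqref{mainest} is
$$\int\frac{\big(u-Q_\lambda e^{-|x|^2/2t}\big)^2}{Q_\lambda}\,e^{\theta|x|^2/t}\,dx.$$
Since $\lambda\approx\ell$, \eqref{pointwise} with $\beta=\theta/2$ gives $u\lesssim Q_\lambda e^{-\theta|x|^2/2t}$. For $|x|\geq\sqrt t$ the integrand is therefore $\lesssim Q_\lambda$, and $\int_{|x|\geq\sqrt t}Q_\lambda\leq8\pi\lambda^2/t\lesssim\mu$. For $|x|\leq\sqrt t$ the integrand is at most a constant times
$$\frac{(u-Q_\lambda)^2}{Q_\lambda}+Q_\lambda\frac{|x|^4}{t^2}\lesssim\big(\sqrt u-\sqrt{Q_\lambda}\big)^2+\frac{\lambda^2}{t^2}.$$
By \eqref{final}, this region also contributes $O(\mu)$. This proves \eqref{mainest}.
\end{proof}

\begin{remark}\label{remark:sharp}
No $\theta>\frac12$ is admissible in \eqref{mainest}. By \eqref{drift} there is $T$ such that $|x\cdot\nabla\phi_u|\leq6$ for $|x|\geq1$ and $t\geq T$. In this region $\Gamma=(t-T)^{-4}e^{-|x|^2/4(t-T)}$ satisfies
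$$(\pd_t-\Delta+\nabla\phi_u\cdot\nabla)\Gamma=-\frac{6+x\cdot\nabla\phi_u}{2(t-T)}\,\Gamma\leq0,$$
whereas the same operator applied to $u$ gives $u^2\geq0$. Moreover $\Gamma$ vanishes at $t=T$, and $u$ is bounded below on $|x|=1$ over bounded time intervals. The maximum principle gives $u(x,t)\geq c(t)e^{-|x|^2/4(t-T)}$ for $|x|\geq1$, with $c(t)>0$. So the integral in \eqref{mainest} is infinite as soon as $t>2T$ and $2\theta(t-T)>t$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{proposition:GN}]
Let $U(X)=(1+|X|^2)^{-1}$ on $\RR^4$. The theorem of Bianchi and Egnell \cite{BE}, combined with the Sobolev inequality, states the following. If $\nabla F\in L^2(\RR^4)$ and $\|F\|_4=\|U\|_4$, then there is $V(X)=c\,(a^2+|X-X_0|^2)^{-1}$, with $c\in\RR$, $a>0$ and $X_0\in\RR^4$, such that
\begin{equation}\label{BE}
\|\nabla(F-V)\|_2^2+\|F-V\|_4^2\leq C\big(\|\nabla F\|_2^2-\|\nabla U\|_2^2\big).
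\end{equation}
As in \cite{CF}, we reach dimension four by a lifting due to Bakry; see also \cite{Se,N}.

\smallskip
\noindent$\bullet$ \emph{Lifting.} We may assume $\cD=\cD(u)<\infty$. Let $f=(u/8)^{1/4}$, so that $\int f^4=\pi$. The statement is invariant under $u\mapsto b^{-2}u(\cdot/b)$, so we may also assume $\int f^6=\frac\pi2$. Then $\cD=4\sqrt8\,(\int|\nabla f|^2-\frac\pi2)$. Define
$$F(x,z)=\frac1{f(x)^{-2}+|z|^2},\qquad(x,z)\in\RR^2\times\RR^2.$$
Integration in $z$ gives
\begin{equation}\label{fibers}
\int F^4dz=\frac\pi3f^6,\qquad\int|\nabla_zF|^2dz=\frac{2\pi}3f^4,\qquad\int|\nabla_xF|^2dz=\frac{4\pi}3|\nabla f|^2.
\end{equation}
For $u=Q$ we have $F=U$ and $\int f^6=\int|\nabla f|^2=\frac\pi2$. So in general $\|F\|_4=\|U\|_4$ and $\|\nabla F\|_2^2-\|\nabla U\|_2^2=\frac\pi{3\sqrt8}\cD$. By \eqref{BE}, $\cD\geq0$.

\smallskip
\noindent$\bullet$ \emph{Return to the plane.} Take $V$ from \eqref{BE}, write $X_0=(\xi,z_0)$, and let $q=(a^2+|x-\xi|^2)^{-1/2}$. The first two identities in \eqref{fibers} have analogues for $V$. For each $x$, apply the triangle inequality in $z$, to $\nabla_zF-\nabla_zV$ in $L^2$ and to $F-V$ in $L^4$. This gives
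$$\big\|f^2-|c|q^2\big\|_2+\big\|f^{3/2}-|c|q^{3/2}\big\|_4\lesssim\sqrt\cD.$$
Since $\|aq^2\|_2=\|f^2\|_2=\sqrt\pi$, we get $\big||c|/a-1\big|\lesssim\sqrt\cD$. Since also $\|aq^{3/2}\|_4^4=\frac\pi2$, we may replace $|c|$ by $a$ in both terms. In terms of $f_*=\sqrt a\,q=(Q_{a,\xi}/8)^{1/4}$, the result is
\begin{equation}\label{twonorms}
\|f^2-f_*^2\|_2+\|f^{3/2}-a^{1/4}f_*^{3/2}\|_4\lesssim\sqrt\cD.
\end{equation}
Let $k=f/f_*$. On $B(\xi,a)$ we have $f_*^2\geq\frac1{2a}$, so by \eqref{twonorms} the average of
$$(k^2-1)^2+(a^{-1/4}k^{3/2}-1)^4$$
over this disc is $O(\cD+\cD^2)$. If $\epsilon_0$ is small, both terms are small at some point, which forces $\frac12\leq a\leq2$. This gives the bound on $a$, and \eqref{GN1} follows from \eqref{twonorms}.

\smallskip
\noindent$\bullet$ \emph{The entropy.} Write $Q_*=Q_{a,\xi}$ and $E=\{u>16Q_*\}=\{f>2f_*\}$. On $E$ we have $a^{1/4}f_*^{3/2}\leq\frac12f^{3/2}$, so \eqref{twonorms} gives $\int_Eu^{3/2}\lesssim\cD^2$. Now
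$$H(u|Q_*)=\int\Big(u\log\frac u{Q_*}-u+Q_*\Big).$$
Outside $E$ the integrand is at most $(u-Q_*)^2/Q_*\leq25(\sqrt u-\sqrt{Q_*})^2$. On $E$ it is at most $3u(u/Q_*)^{1/3}$. By H\"older's inequality,
$$H(u|Q_*)\lesssim\cD+\Big(\int_Eu^{3/2}\Big)^{2/3}\Big(\int\frac u{Q_*}\Big)^{1/3},$$
which gives \eqref{GN2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:HLS}]
Let $d\omega$ be the uniform probability measure on the unit sphere $\mathbb S^2$. Chang and Yang \cite{CY} proved that there is $\alpha\in(0,1)$ such that
\begin{equation}\label{CY}
\log\int_{\mathbb S^2}e^\psi d\omega\leq\int_{\mathbb S^2}\psi\,d\omega+\frac\alpha4\int_{\mathbb S^2}|\nabla\psi|^2d\omega
\end{equation}
for all $\psi\in H^1(\mathbb S^2)$ with $\int_{\mathbb S^2}e^\psi\omega_j\,d\omega=0$, $j=1,2,3$. (One can take $\alpha=\frac12$ by \cite{GuM}.) We argue by duality, as Carlen \cite{C} does for the $L^1$ distance.

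Let $Q_*=Q_{a,\xi}$ and $\psi=\phi_u-\phi_{Q_*}$. Both potentials equal $-4\log|x|+o(1)$ at infinity, so $\psi$ is bounded and tends to $0$. Testing $-\Delta\psi=u-Q_*$ with $\psi\chi(x/R)$ and letting $R\to\infty$ shows that
$$P:=\int(u-Q_*)\psi=\int|\nabla\psi|^2.$$
Since $\log Q_*-\phi_{Q_*}$ is constant and $\cF(Q_*)=\cF(Q)$, expanding $\cF$ gives
\begin{equation}\label{expand}
\cF(u)-\cF(Q)=H(u|Q_*)-\tfrac12P.
\end{equation}
This proves the first claim.

For the second, note that $e^{\phi_u}\lesssim_u(1+|x|)^{-4}$, and choose $(a,\xi)$ to minimize
$$G(a,\xi)=\int e^{\phi_u}\log\frac{a^2+|x-\xi|^2}a\,dx.$$
The logarithm is at least $\log a$, and at least $2\log|x-\xi|-\log a$. Moreover $\int e^{\phi_u}\log|x-\xi|\,dx$ is bounded below and tends to $+\infty$ with $|\xi|$. So $G$ has compact sublevel sets and the minimum exists. At the minimum,
$$\int e^{\phi_u}\frac{2a(x-\xi)}{a^2+|x-\xi|^2}\,dx=0,\qquad\int e^{\phi_u}\frac{a^2-|x-\xi|^2}{a^2+|x-\xi|^2}\,dx=0.$$
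These fractions are the coordinates of a stereographic map $\RR^2\to\mathbb S^2$, which sends $Q_*dx/8\pi$ to $d\omega$. Since $e^\psi Q_*$ is a multiple of $e^{\phi_u}$, the function $\psi$, viewed on the sphere, satisfies the constraints in \eqref{CY}. By conformal invariance $\int_{\mathbb S^2}|\nabla\psi|^2d\omega=P/4\pi$. Jensen's inequality and \eqref{CY} give
$$\int u\psi-H(u|Q_*)=\int u\log\frac{e^\psi Q_*}u\leq8\pi\log\Big(\frac1{8\pi}\int e^\psi Q_*\Big)\leq\int Q_*\psi+\frac\alpha2P.$$
Thus $(1-\frac\alpha2)P\leq H(u|Q_*)$, and \eqref{expand} yields $\cF(u)-\cF(Q)\geq\frac{1-\alpha}{2-\alpha}H(u|Q_*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:epsreg}]
For $X=(x,t)$ let $P_\rho(X)=\overline B(x,\rho)\times[t-\rho^2,t]$. We use the following linear estimate, which combines the local maximum principle with the interior $W^{2,1}_p$ estimate \cite[Chapter VII]{Li}. If $v$ is a smooth solution of $\pd_tv=\Delta v-b\cdot\nabla v+cv$ in $P_{1/2}(X)$ with $|b|,|c|\leq10$, then
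$$|v(X)|+|\nabla v(X)|\leq C\|v\|_{L^1(P_{1/2}(X))}.$$

By scaling we may take $r=1$. Suppose that $u\leq4/\delta^2$ on some cylinder $P_\delta(X_0)\subset P_1(X)$. Splitting the convolution at distance $\delta/2$ and using the total mass, we get $|\nabla\phi_u|\leq10/\delta$ on $P_{\delta/2}(X_0)$. Since $\pd_tu=\Delta u-\nabla\phi_u\cdot\nabla u+u^2$, the rescaled linear estimate gives
\begin{equation}\label{linear}
\delta^2u(X_0)+\delta^3|\nabla u(X_0)|\leq C\eta.
\end{equation}

We conclude by the usual point selection argument. Let
$$\Theta=\max_{0\leq\rho\leq1}\,(1-\rho)^2\max_{P_\rho(X)}u$$
be attained at $\rho_0$ and $X_0\in P_{\rho_0}(X)$, and set $\delta=u(X_0)^{-1/2}$. If $\Theta\geq4$, then $\delta\leq(1-\rho_0)/2$. On $P_\delta(X_0)\subset P_{\rho_0+\delta}(X)$ we then have $u\leq4\Theta/(1-\rho_0)^2=4/\delta^2$. So \eqref{linear} gives $1\leq C\eta_0$, which is false for $\eta_0$ small. Hence $\Theta<4$, and $u\leq16$ on $P_{1/2}(X)$. The lemma is \eqref{linear} with $X_0=X$ and $\delta=\frac12$.
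\end{proof}

\end{document}
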